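\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[round]{natbib}
\allowdisplaybreaks
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Nm}{N_{\mathrm{mar}}}
\newcommand{\Ns}{N_{\mathrm{sub}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The sample complexity of signal detection in high-dimensional regression, and when the max test attains it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The global null in regression states that the response depends on none of $p$ predictors. We determine how many samples are needed to reject it with a given power, up to a factor $1+o(1)$, for \emph{every} coefficient vector. The design is standard Gaussian, and the model may be linear, probit, logistic, or any single-index model satisfying two mild conditions. The answer is the smaller of two explicit numbers, one for tests that combine the marginal $z$-scores and one for a search over subsets of predictors. No other use of the data improves on both. A single test, which does not know the coefficients, is consistent whenever the oracle is, given $1+\epsilon$ times as many samples. As a consequence, the max test is optimal among all tests when sparse coefficients are drawn from a regular distribution with Gaussian or heavier tail and no single coefficient dominates. In the linear model we also show that the marginal threshold is the exact threshold for low-degree polynomial tests, again for every coefficient vector.
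\end{abstract}

\section{Introduction}

\subsection{Signal detection in regression}

Before estimating the effects of $p$ predictors on a response, an analyst may want to know whether there is any effect at all. A common procedure computes one marginal $z$-score for each predictor and rejects the \emph{global null} if the largest is too large. This is the \emph{max test}. Its competitors are of two kinds. The $\chi^2$ and higher criticism tests combine the same scores in other ways, while best subset tests return to the raw data and fit many predictors jointly.

Competitors of the first kind have been studied closely in the Gaussian sequence model. With $p^{1-\beta}$ signals of equal size, higher criticism attains the detection boundary of \citet{ingster} for all $\beta\in(1/2,1)$, and the max test does so only for $\beta\ge3/4$ \citep{dj}. \citet{lf} showed that this comparison depends on the signals being equal: if they come from a scale family with a regular tail no lighter than Gaussian, the max test is optimal for all $\beta>1/2$. They asked whether it also keeps up in the richer settings to which higher criticism has been extended, including ANOVA models and genetic association studies.

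In regression that question rests on a more basic one, because the marginal scores are not sufficient. When the predictors explain a fixed share of the variation in the response, each score treats the other effects as noise, and a joint fit can do strictly better. To call any test optimal we must know what the best possible use of the whole data set achieves, for the coefficient vector at hand.

This article answers both questions. For a coefficient vector $\theta$, let $N(\theta)$ be the sample size needed by an oracle who knows $\theta$ up to the order and signs of its entries. We prove that, uniformly in $\theta$,
\[
N(\theta)=(1+o(1))\min\{\Nm(\theta),\Ns(\theta)\},
\]
where $\Nm$ is computed from the means of the marginal scores and $\Ns$ compares the information carried by a set of predictors with the cost of naming that set. We assume nothing about the sparsity or shape of $\theta$, and no relation between the sample size and $p$. One might expect that weak marginal evidence could guide a subset search and so succeed before either method does alone. The theorem shows that this gains nothing to first order. Table~\ref{tab:main} lists some special cases.

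\begin{table}[t]\centering\small
\begin{tabular}{@{}lccc@{}}\toprule
Nonzero coefficients & $\beta$ & $N(\theta)$, to first order & Attained by\\\midrule
Equal in size & $(0,1/2)$ & $\Delta\sqrt{2p}/(\lambda\|\theta\|^2)$ & $\chi^2$ test\\[4pt]
Equal in size & $(1/2,1)$ & $k\log p\cdot\min\Big\{\frac{2\rho^*(\beta)}{\lambda\|\theta\|^2},\frac{\beta}{I(\|\theta\|^2)}\Big\}$ & $\phi_{\rm mar}$ or subset search\\[6pt]
Gaussian & $(1/2,1)$ & $\beta k/\{(1-\beta)\lambda\|\theta\|^2\}$ & max test\\[4pt]
Laplace & $(1/2,1)$ & $(1+\sqrt\beta)^2\log p/(2\lambda\|\theta\|_\infty^2)$ & max test\\[4pt]
Student's $t$, $\|\theta\|_\infty\to0$ & $(1/2,1)$ & $2\log p/(\lambda\|\theta\|_\infty^2)$ & max test\\\bottomrule
\end{tabular}
\caption{Sample complexity with $k=\lfloor p^{1-\beta}\rfloor$ nonzero coefficients, from Corollary~\ref{cor:equal} and Theorem~\ref{thm:max}. The notation is defined in Section~\ref{sec:critical}. In the linear model, $\lambda\|\theta\|^2$ is the population $R^2$.}
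\label{tab:main}
\end{table}

\subsection{Related work}

Sharp detection boundaries for sparse linear regression go back to \citet{acp} and \citet{itv}. For unknown noise variance and $\beta>1/2$, the latter found the exact minimax boundary over $k$-sparse vectors when $k\log p=o(n)$, and showed that detection is impossible when $k\log p/n\to\infty$. The first case corresponds to $R^2\to0$, and neither covers $n\asymp k\log p$. \citet{rxz} found the threshold $2k\log(p/k)/\log\{1/(1-R^2)\}$ for binary coefficients, when $k\le p^{1/2-\delta}$ and the signal-to-noise ratio exceeds a large constant. \citet{fp} found the sharp low-degree threshold for binary coefficients. For nonlinear models, \citet{mcl} and \citet{lzl} give detection rates, and \citet{mpl} give sharp boundaries for sparse binary designs. These results concern worst-case or equal coefficients. General signal distributions were treated in the sequence model by \citet{cw} and \citet{lf}. We know of no earlier sharp result in regression that holds for each coefficient vector.

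Expressions resembling $\Ns$ occur in the theory of recovery \citep{sc,lbm}, and a detection threshold equal to the smaller of two thresholds occurs in group testing \citep{gt}. The permutation-invariant oracle is discussed by \citet{weinstein}. Our lower bound uses the conditional second moment method, combining a truncation of the scores in the manner of \citet{ingster} with a conditioning on subsets in the manner of \citet{rxz}. The step from a second moment to exact power follows the small subgraph conditioning argument \citep{janson}. The link between regression and a negatively spiked Wishart model is used by \citet{bb}.

\section{Main results}

\subsection{The critical sample size}\label{sec:critical}

Fix a pair $(U,Y)$ with $U\sim N(0,1)$, and write the conditional density of $U$ given $Y=y$ as $\ell(u,y)\varphi(u)$, where $\varphi$ is the standard normal density. We assume throughout that
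\[
\text{(A1)}\quad \EE\,\ell(U,Y)<\infty,\qquad\qquad \text{(A2)}\quad \lambda:=\operatorname{Var}\big(\EE[U\mid Y]\big)>0 .
\]
For $\theta\in\mathbb R^p$ with $\|\theta\|\le1$, an observation $(x,y)$ is generated under $\PP_\theta$ by drawing $x\sim N(0,I_p)$ and $\nu\sim N(0,1)$ independently, setting
\[
U=\ip\theta x+\sqrt{1-\|\theta\|^2}\,\nu,
\]
and drawing $y$ from the law of $Y$ given $U$. We see $n$ independent observations, stacked as $(X,y)$, and test $\theta=0$. Three examples are the following.
\begin{itemize}
\item \emph{Linear.} Let $Y=\sqrt\lambda\,U+\sqrt{1-\lambda}\,\nu'$, with $\nu'$ standard normal and $\lambda<1$. This gives every Gaussian linear model with standardized response and $R^2=\lambda\|\theta\|^2\le\lambda$.
\item \emph{Probit.} Let $Y=1\{U>u_0\}$. The noiseless case $\|\theta\|=1$ is included.
\item \emph{Logistic.} Let $\PP(Y=1\mid U)=(1+e^{-u_0-u_1U})^{-1}$ with $u_1\ne0$, and take $\|\theta\|=1$.
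\end{itemize}
Condition (A1) holds automatically when $Y$ takes finitely many values.

\begin{definition}
Fix $\alpha,\alpha'>0$ with $\alpha+\alpha'<1$. Let $\Pi_n(\theta)$ be the largest power that a level-$\alpha$ test can have simultaneously against all signed permutations of $\theta$. The critical sample size is $N(\theta)=\min\{n:\Pi_n(\theta)\ge1-\alpha'\}$.
\end{definition}

Thus $\Pi_n(\theta)$ bounds the power at $\theta$ of every test that ignores the labels and sign conventions of the predictors, even a test designed for this $\theta$.

To define the first threshold, let $h(y)=\EE[U\mid Y=y]/\sqrt\lambda$ and $h=(h(y_i))_{i\le n}$. The \emph{marginal scores} are $Z=X^\top h/\|h\|$, with any unit vector in place of $h/\|h\|$ if $h=0$. They are exactly $N(0,I_p)$ under the null, and under $\PP_\theta$ their mean is close to
\[
\mu=\sqrt{n\lambda}\,\theta,\qquad\text{whose entries have sizes } m_j=|\mu_j| .
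\]
Put $b=\sqrt{2\log p}$. Let $\psi(m)=m^2-\frac12(2m-b)_+^2$ for $0\le m\le b$, let $\psi(m)=\infty$ for $m>b$, and set
\[
a_r(\mu)=\frac{\sum_j\psi(m_j)^r}{\sqrt{p\,(2r)!}},\qquad v(\mu)=\sum_{r\ge1}a_r(\mu)^2 .
\]
When all $m_j\le b/2$, we have $v(\mu)=p^{-1}\sum_{i,j}\{\cosh(\mu_i\mu_j)-1\}$. This is $p$ times the $\chi^2$ divergence from $N(0,1)$ of the equal mixture of the laws $N(\pm\mu_j,1)$. For larger means, $\psi$ discounts scores too rare to be observed.

To define the second threshold, let $\ell_\theta(x,y)=\EE_\nu\,\ell\big(\ip\theta x+\sqrt{1-\|\theta\|^2}\,\nu,\,y\big)$ be the likelihood ratio of one observation. The mutual information $\EE_0[\ell_\theta\log\ell_\theta]$ between $x$ and $y$ depends only on $\|\theta\|^2$, and we call it $I(\|\theta\|^2)$. In the linear model, $I(z)=-\frac12\log(1-\lambda z)$. Let $\|\theta\|_{(s)}^2$ be the sum of the $s$ largest $\theta_j^2$. With $z_\alpha$ the upper normal quantile and $\Delta=z_\alpha+z_{\alpha'}$, define
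\[
\Nm(\theta)=\inf\big\{n\in(0,\infty):v(\sqrt{n\lambda}\,\theta)\ge\Delta^2\big\},\qquad
\Ns(\theta)=\min_{1\le s\le p}\frac{s\log(ep/s)}{I(\|\theta\|_{(s)}^2)} .
\]

We use two tests, neither of which depends on $\theta$. Let $M(u)=\#\{j:|Z_j|>u\}$ and $\pi_u=2\bar\Phi(u)$, where $\bar\Phi=1-\Phi$. The test $\phi_{\rm mar}$, a weighted form of higher criticism, rejects if
\[
M(u)-p\pi_u>2u\sqrt{p\pi_u/\alpha}\qquad\text{for some integer }u\ge1 .
\]
The test $\phi_{\rm sub}$ rejects if
\[
\mathcal B:=\sum_{s=1}^p2^{-s}\;\EE_{\kappa,\theta^\circ}\prod_{i=1}^n\big\{\kappa+(1-\kappa)\ell_{\theta^\circ}(x_i,y_i)\big\}\ \ge\ 2/\alpha .
\]
Here $\kappa$ is uniform on $(0,1)$, and $\theta^\circ$ is uniform on the unit ball of a uniformly chosen $s$-dimensional coordinate subspace. By the inequalities of Chebyshev and Markov, each test has level $\alpha/2$ conditionally on $y$. Let $\phi^*$ reject when either does.

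\begin{theorem}\label{thm:main}
Assume (A1) and (A2), and let $p\to\infty$.
\begin{enumerate}
\item[(a)] We have
\[
\sup_{0<\|\theta\|\le1}\left|\frac{N(\theta)}{\min\{\Nm(\theta),\Ns(\theta)\}}-1\right|\to0 .
\]
\item[(b)] If $\Pi_n(\theta)\to1$ along a sequence $(n,\theta)=(n_p,\theta_p)$, then for every $\epsilon>0$ the test $\phi^*$ with $\lceil(1+\epsilon)n\rceil$ observations has power tending to one.
\end{enumerate}
In the linear model, $\phi_{\rm sub}$ may be replaced by the best subset test, which rejects if some set of $s<n$ predictors has $F$-test $p$-value at most $\alpha2^{-s-1}/\binom ps$.
\end{theorem}

In the linear model $h(y)=y$, so with this replacement all our tests are invariant to the scale of $y$. The lower bound holds even when the variance of $y$ is known. Theorem~\ref{thm:main} therefore also solves the problem with unknown noise variance.

Let $\rho^*(\beta)=\beta-1/2$ for $1/2<\beta\le3/4$ and $\rho^*(\beta)=(1-\sqrt{1-\beta})^2$ for $3/4<\beta<1$.

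\begin{cor}\label{cor:equal}
Let $\theta$ have $k=\lfloor p^{1-\beta}\rfloor$ nonzero entries, all of the same size. If $0<\beta<1/2$, then $N(\theta)\sim\Delta\sqrt{2p}/(\lambda\|\theta\|^2)$. If $1/2<\beta<1$, then
\[
N(\theta)\sim k\log p\cdot\min\left\{\frac{2\rho^*(\beta)}{\lambda\|\theta\|^2},\ \frac{\beta}{I(\|\theta\|^2)}\right\}.
\]
\end{cor}

In the linear model the two terms are the thresholds of \citet{itv} and \citet{rxz}, with no third regime between them.

\subsection{Optimality of the max test}

The max test rejects when $\max_j|Z_j|$ exceeds its upper $\alpha$ quantile under the null. A positive function $Q$ is \emph{regularly varying} with index $\gamma$ if $Q(zu)/Q(u)\to z^\gamma$ as $u\to\infty$, for each $z>0$.

\begin{theorem}\label{thm:max}
Let $1/2<\beta<1$ and $k=\lfloor p^{1-\beta}\rfloor$. Let $\theta=\sigma_p(\xi_1,\dots,\xi_k,0,\dots,0)$, where the $\xi_j$ are i.i.d.\ from a fixed law and $\sigma_p>0$ is any scale, possibly random, for which $\|\theta\|\le1$. Suppose that either
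\begin{enumerate}
\item[(i)] $-\log\PP(|\xi_1|>u)$ is regularly varying with index $\gamma\in(0,2]$, or
\item[(ii)] $\PP(|\xi_1|>u)$ is regularly varying with negative index and $\|\theta\|_\infty\to0$ in probability. In this case put $\gamma=0$.
\end{enumerate}
Then
\[
N(\theta)=(1+o_P(1))\,\frac{2c_*^2\log p}{\lambda\|\theta\|_\infty^2},\qquad
c_*=\inf_{0<z\le1}\frac{1-\sqrt{(1-\beta)(1-z^\gamma)}}{z}.
\]
For every $\epsilon>0$, the power of the max test with $\lceil(1+\epsilon)N(\theta)\rceil$ observations tends to one in probability.
\end{theorem}

For Gaussian, exponential and polynomial tails, $c_*$ equals $\sqrt\beta$, $(1+\sqrt\beta)/2$ and $1$. The conclusion of \citet{lf} thus carries over to regression for every link we consider. It holds even when the predictors explain a fixed share of the response, and it holds against subset searches of unlimited computational cost.

\subsection{Proving Theorem \ref{thm:main} using overlaps}

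The function $v$ is comparable, up to a small change of scale, with the additive quantity $\Lambda(\mu)=p^{-1/2}\sum_j(e^{\psi(m_j)/2}-1)$.

\begin{lemma}\label{lem:scale}
For each $c>1$ there is $t>1$, depending only on $c$, such that
\[
\sum_{r\ge1}t^{4r}a_r(\mu)^2\le v(c\mu),\qquad
\frac1{\sqrt p}\sum_j\big(e^{t\psi(m_j)/2}-1\big)\le\frac{\sqrt{v(c\mu)}}{t-1}.
\]
Also $v(\mu)\le2\Lambda(\mu)^2$.
\end{lemma}

The theorem follows from a description of the power along arbitrary sequences.

\begin{proposition}\label{prop:power}
Let $p,n\to\infty$, let $\theta$ depend on $p$, and fix $c>1$.
\begin{enumerate}
\item[(a)] If $v(\mu/c)\to\infty$, the power of $\phi_{\rm mar}$ tends to one.
\item[(b)] If $n\ge c\Ns(\theta)$, the power of $\phi^*$ tends to one.
\item[(c)] If $v(c\mu)=O(1)$ and $v(\mu)\to v_\infty$, then $\liminf\Pi_n(\theta)\ge\Phi(\sqrt{v_\infty}-z_\alpha)$, using tests based on $Z$ alone. If also $cn\le\Ns(\theta)$, then $\Pi_n(\theta)\to\Phi(\sqrt{v_\infty}-z_\alpha)$.
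\end{enumerate}
\end{proposition}

The main difficulty is the last assertion. Let $L_\theta=\prod_i\ell_\theta(x_i,y_i)$. The second moment of the likelihood ratio averaged over signed permutations is an average of $\EE_0[L_\theta L_{\theta'}]$ over pairs. If $\theta$ and $\theta'$ overlap little, we show that they interact as in the sequence model with means $\mu,\mu'$, however large $\|\theta\|$ is. A large overlap is too unlikely to matter unless it comes from a shared set $S$ of large coordinates. After conditioning, such a set contributes a factor of about $\exp\{nI(\|\theta_S\|^2)\}$, where $\theta_S$ is $\theta$ with the entries outside $S$ set to zero. It occurs with probability about $(|S|/p)^{|S|}$. These two cases produce the two thresholds.

\begin{lemma}\label{lem:key}
Assume all the hypotheses of Proposition~\ref{prop:power}(c), and let $\epsilon>0$. There are events $E_{\theta'}$, indexed by the signed permutations $\theta'$ of $\theta$, such that $\min_{\theta'}\PP_{\theta'}(E_{\theta'})\to1$ and the average $\tilde L$ of $L_{\theta'}1_{E_{\theta'}}$ satisfies $\limsup\EE_0\tilde L^2\le e^{v_\infty+\epsilon}$.
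\end{lemma}

These three statements are proved in Section~\ref{sec:proofs}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take any sequence of vectors $\theta$, fix $c>1$, and put $N_*=\min\{\Nm,\Ns\}$. If $n\lambda\le\frac12\log p$, then $\|\mu\|\le b/2$ and $v(\mu)\le\cosh(\|\mu\|^2)/p\to0$. Also $\Ns\ge\log p/I(1)$. Hence $N_*\to\infty$.

For the lower bound take $n=\lfloor N_*/c^4\rfloor$. Then $v(c\mu)<\Delta^2$, so $v(\mu)\le\Delta^2/t^4$ by Lemma~\ref{lem:scale}. By Proposition~\ref{prop:power}(c) along subsequences, $\limsup\Pi_n<\Phi(\Delta-z_\alpha)=1-\alpha'$. Since $\Pi_n$ is nondecreasing in $n$, we get $N>n$ for large $p$.

For the upper bound, part (b) of the proposition gives $N\le\lceil c\Ns\rceil$ for large $p$. Now take $n=\lceil c^4\Nm\rceil$, so that $v(\mu/c)\ge\Delta^2$ and $v(\mu)\ge t^4\Delta^2$. Along a subsequence, either $v(c\mu)$ is bounded and $v(\mu)$ converges, or $v(c\mu)\to\infty$. In the first case part (c) gives $N\le n$, and in the second part (a) gives $N\le\lceil c^4n\rceil$. As $c>1$ was arbitrary, claim (a) follows.

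If $\Pi_n\to1$, then eventually $n\ge N$, so $n\to\infty$. By part (c), every subsequence has a further one on which $cn>\Ns$ or $v(c\mu)\to\infty$. Parts (a) and (b) then apply to any sample size of at least $c^4n$, which proves claim (b). The best subset variant is covered in the proof of part (b).
\end{proof}

\subsection{Low-degree tests in the linear model}

When $\Ns<\Nm$, the optimal test above searches over subsets. Our last theorem gives evidence that an expensive computation is then unavoidable. In the linear model let $W=OX$, where $O=O(y)$ is an $(n-1)\times n$ matrix with orthonormal rows orthogonal to $y$. The triple $(y,Z,W)$ determines the data. Let $\mathcal F_D$ be the class of polynomials of degree at most $D$ in $W$ whose coefficients are arbitrary measurable functions of $(y,Z)$. This class contains every polynomial of degree at most $D$ in $(X,y)$, and every marginal test.

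Let $\bar\PP$ be the average of $\PP_{\theta'}$ over the signed permutations of $\theta$. As in \citet{fp}, a sequence of statistics $f$ \emph{strongly separates} $\PP_0$ and $\bar\PP$ if its standard deviations under both laws are $o(|\bar\EE f-\EE_0f|)$.

\begin{theorem}\label{thm:ld}
In the linear model, let $p,n\to\infty$ and suppose that $v(c\mu)=O(1)$ for some $c>1$, as is the case when $n\le(1-\epsilon)\Nm(\theta)$. Then there is $\kappa>0$ such that no sequence $f\in\mathcal F_{\kappa n}$ strongly separates $\PP_0$ and $\bar\PP$.
\end{theorem}

Conversely, if $v(\mu/c)\to\infty$, then $\phi_{\rm mar}\in\mathcal F_0$ strongly separates the two laws when its level tends to zero slowly. So for every sequence of coefficient vectors, polynomials of degree up to a small multiple of $n$ have the same threshold as the marginal scores.

\section{Numerical results}

Table~\ref{tab:num} evaluates the two terms of Corollary~\ref{cor:equal}. The entries come from the limiting formulas and are not simulations. Subset search helps only for strong and very sparse signals. At $\beta=3/4$, for example, it needs $R^2$ above $0.94$. By Theorem~\ref{thm:max}, even this advantage disappears when the coefficients are Gaussian.

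\begin{table}[h]\centering\small
\begin{tabular}{@{}cccccc@{}}\toprule
& Linear: $R^2$ at which & \multicolumn{2}{c}{Linear, $R^2=0.9$} & \multicolumn{2}{c}{$y=\operatorname{sign}\ip\theta x$}\\
\cmidrule(lr){3-4}\cmidrule(l){5-6}
$\beta$ & the two terms agree & marginal & subset & marginal & subset\\\midrule
0.60 & 0.997 & 0.22 & 0.52 & 0.31 & 0.87\\
0.75 & 0.940 & 0.56 & 0.65 & 0.79 & 1.08\\
0.84 & 0.868 & 0.80 & 0.73 & 1.13 & 1.21\\
0.96 & 0.583 & 1.42 & 0.83 & 2.01 & 1.38\\\bottomrule
\end{tabular}
\caption{Thresholds for equal coefficients. The last four columns are in units of $k\log p$.}
\label{tab:num}
\end{table}

\section{Discussion}

For independent Gaussian predictors, the marginal scores and a subset search together do everything that can be done, to first order and for each coefficient vector. For sparse coefficients with the tails of Theorem~\ref{thm:max}, the largest marginal score is already enough.

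Our results have four limitations. First, we do not treat correlated or non-Gaussian designs. Second, the pair $(U,Y)$ is fixed, so in the linear model $R^2$ may tend to zero but stays bounded away from one. Third, (A2) excludes links such as phase retrieval, for which the marginal scores carry no signal. Fourth, Theorem~\ref{thm:ld} covers only the linear model, and a low-degree bound is evidence of computational hardness rather than a proof of it. We expect correlated designs to be the most useful direction for further work.

\section{Proofs of main results}\label{sec:proofs}

Limits are taken as $p\to\infty$, inequalities are asserted for large $p$, and $C$ denotes constants not depending on $p$. We pass to subsequences whenever convenient.

We start with elementary facts. For $m,m'\in[0,b]$,
\begin{equation}\label{eq:psi}
\begin{gathered}
0\le\psi'(m)\le2m,\qquad \psi(m)\ge m^2/2,\qquad \psi(m)\ge b^2/2-(b-m)^2\ge m^2-b^2/2,\\
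2mm'\le\psi(m)+\psi(m')\quad\text{if }m+m'\le b .
\end{gathered}
\end{equation}
The last inequality holds because $m-m'\ge2m-b$. Next, for $u,u'\in[-b,b]$, let $\bar u,\bar u'$ be their projections onto $[-b/2,b/2]$, and put $d(u,u')=u-\bar u+u'-\bar u'$. Then $|d|\le b$, and
\begin{equation}\label{eq:tilt}
uu'-d(u+u')+\tfrac12d^2+b|d|=\tfrac12(\bar u+\bar u')^2-\tfrac12(u^2+u'^2)+b|d|\le\tfrac12\{\psi(|u|)+\psi(|u'|)\},
\end{equation}
since $\bar u^2-u^2/2+b|u-\bar u|=\psi(|u|)/2$.

Expand $\ell(\cdot,y)$ in orthonormal Hermite polynomials, and let $\lambda_r$ be the second moment of the $r$th coefficient. Mehler's formula gives
\[
\EE_0[\ell_\theta\ell_{\theta'}]=K(\ip\theta{\theta'}),\qquad K(\rho)=\sum_{r\ge0}\lambda_r\rho^r,\qquad\lambda_0=1,\quad\lambda_1=\lambda,
\]
and $K(1)<\infty$ by (A1). Hence $\theta\mapsto\ell_\theta$ is continuous in $L^2(\PP_0)$, uniformly in $\theta$ and $p$. The function $I$ is nondecreasing by data processing, and positive on $(0,1]$ by (A2). Moreover
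\begin{equation}\label{eq:info}
I(z)\le K(z)-1\le K(1)z,\qquad I(z)/z\to\lambda/2\quad\text{as }z\to0 .
\end{equation}
For the limit, note that $(\ell_{\sqrt z e_1}-1)/\sqrt z\to\sqrt\lambda\,h(y)x_1$ in $L^2(\PP_0)$. The function $u\log u-u+1$ lies between $0$ and $(u-1)^2$, and is asymptotic to $(u-1)^2/2$ at $u=1$, so uniform integrability applies.

We also use the negative association of random permutations \citep{jp}: if $f_1,\dots,f_p$ are nonnegative and nondecreasing, and $(m_j')$ is a uniformly random permutation of $(m_j)$, then $\EE\prod_jf_j(m'_j)\le\prod_j\EE f_j(m_j')$. In particular, if $G\ge1$ is nondecreasing in its second argument,
\begin{equation}\label{eq:na}
\EE\prod_jG(m_j,m_j')\le\exp\Big\{\frac1p\sum_{i,j}\big(G(m_i,m_j)-1\big)\Big\}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:scale}]
The function $z\mapsto\psi(bz)/b^2$ does not depend on $p$. It is continuous and strictly increasing on $[0,1]$, and equals $z^2$ near zero. So $\psi(cm)\ge t^2\psi(m)$ for all $m$, for some $t>1$, which gives the first inequality. Since $(2r)!\le(2^rr!)^2$, the left side of the second is at most $\sum_rt^ra_r\le\sqrt{v(c\mu)}\sum_rt^{-r}$. Finally, Minkowski's inequality gives $\sqrt{p\,v(\mu)}\le\sum_j\sqrt{\cosh\psi(m_j)-1}$, and $\sqrt{\cosh u-1}\le\sqrt2(e^{u/2}-1)$.
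\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}

Whenever $v(c\mu)=O(1)$, we may assume $c\le2$, and we use the following notation. Let $t$ be as in Lemma~\ref{lem:scale}, and put
\[
\delta=1-1/c,\qquad w(m)=e^{t\psi(m)/2}-1,\qquad A=\{j:m_j>\delta b\}.
\]
Then $m_j\le(1-\delta)b$ for all $j$, and both $\sum_jw(m_j)$ and $\|\mu\|^2$ are $O(\sqrt p)$. Also
\begin{equation}\label{eq:slack}
e^{q\psi(m)/2}\le2e^{-(t-q)\delta^2b^2/2}\,w(m)\qquad\text{for }\delta b<m\le b,\ q\le t .
\end{equation}
Let $\theta'$ be a uniformly random signed permutation of $\theta$, with corresponding $\mu',m',A'$, and put
\[
H=A\cap A',\qquad\Gamma=\sum_{j\notin H}\mu_j\mu_j',\qquad\Psi=\frac12\sum_{j\in H}\{\psi(m_j)+\psi(m_j')\}.
\]
We need three preliminary lemmas.

\begin{lemma}\label{lem:scores}
Let $n\to\infty$. Under $\PP_\theta$ we can write $Z=\mu+\zeta\theta+g$, where $g\sim N(0,I_p)$ and $\zeta=O_P(1)$ is a scalar. In particular $Z=c_n\mu+g$ for a scalar $c_n\to1$ in probability. If $v(c\mu)=O(1)$, there is $\eta_0>0$ such that $\PP_\theta\{\max_{j\in A}|Z_j|>(1-\eta_0)b\}\to0$.
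\end{lemma}

\begin{proof}
The vector $x_i-\theta U_i$ is $N(0,I-\theta\theta^\top)$ and independent of $(U_i,y_i)$. Hence $Z=R\theta+g^\perp$, where $R=\ip hU/\|h\|$ and $g^\perp\sim N(0,I-\theta\theta^\top)$. By the central limit theorem, $R=\sqrt{n\lambda}+O_P(1)$. Take an independent $g_0\sim N(0,1)$, and set $g=g^\perp+g_0\theta$ and $\zeta=R-\sqrt{n\lambda}-g_0$.

With probability tending to one, $|Z_j|\le m_j+\eta_0b+|g_j|$ for all $j$. For $2\eta_0\le\delta$, the probability in question is therefore at most $o(1)$ plus
\[
2\sum_{j\in A}e^{-(b-m_j-2\eta_0b)^2/2}\le2e^{2\eta_0b^2}p^{-1/2}\sum_{j\in A}e^{\psi(m_j)/2}\le Ce^{2\eta_0b^2-(t-1)\delta^2b^2/2},
\]
by \eqref{eq:psi} and \eqref{eq:slack}. This tends to zero if $\eta_0$ is small.
\end{proof}

\begin{lemma}\label{lem:avg}
If $v(c\mu)=O(1)$, then for each $\epsilon>0$ there is $\eta>0$ such that, for large $p$,
\[
\EE\exp\{\Gamma+\Psi+\eta|\Gamma|+\eta b^2|H|\}\le e^{v(\mu)+\epsilon}.
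\]
\end{lemma}

\begin{proof}
Fix $q\in(1,\sqrt t\,]$. Put $v_q=\sum_rq^{2r}a_r(\mu)^2$ and $c_1=(t-q)\delta^2/4$. We claim that, for $\eta\le c_1/q$,
\begin{equation}\label{eq:q}
\EE\exp\{q(\Gamma+\Psi+\eta b^2|H|)\}\le e^{v_q+o(1)} .
\end{equation}
Averaging over the signs gives a product over $j$. The factor is $\cosh(qm_jm_j')$ for $j\notin H$, and $\exp\{q\psi(m_j)/2+q\psi(m_j')/2+q\eta b^2\}$ for $j\in H$. Each factor is at most $G(m_j,m_j')$, where
\[
G(m,m')=\cosh\{q(m\wedge\delta b)(m'\wedge\delta b)\}+e^{-c_1b^2}w(m)w(m').
\]
This is clear if $m,m'\le\delta b$, and follows from \eqref{eq:slack} if $m,m'>\delta b$. If $m>\delta b\ge m'$, then $m+m'\le b$, so \eqref{eq:psi} and \eqref{eq:slack} give
\[
\cosh(qmm')-1\le q^2b^2\,e^{q\psi(m)/2}\,m'^2e^{q\psi(m')/2}\le Cb^2e^{-2c_1b^2}w(m)w(m').
\]
Here we used $w(m')\ge\frac12(t-q)m'^2e^{q\psi(m')/2}$. The remaining case is symmetric. Since $(m\wedge\delta b)^2\le\psi(m)$, the exponent in \eqref{eq:na} is at most $v_q+Ce^{-c_1b^2}$. This proves \eqref{eq:q}.

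As $\Gamma$ is symmetric and $\Psi\ge0$, \eqref{eq:q} also gives $\EE e^{|\Gamma|}\le2e^{v_q+o(1)}$. Require further that $\eta\le1-1/q$. By H\"older's inequality, the expectation in the lemma is at most $2^{1-1/q}e^{v_q+o(1)}$. Finally $v_q-v(\mu)\le v(c\mu)\sup_r(q^{2r}-1)t^{-4r}$, which tends to zero as $q\downarrow1$, uniformly in large $p$. Choose $q$ close to one.
\end{proof}

\begin{lemma}\label{lem:one}
The following hold for one observation and any $\theta,\theta'$ in the unit ball.
\begin{enumerate}
\item[(a)] For $d\in\mathbb R^p$ put $\tau=\max\{|\ip\theta{\theta'}|,\|d\|^2,|\ip d\theta|,|\ip d{\theta'}|\}$. There are $\tau_0,C>0$, depending only on $\lambda$, such that for $\tau\le\tau_0$,
\[
\log\EE_0\big[\ell_\theta\ell_{\theta'}e^{-h(y)\ip dx}\big]\le\lambda\ip\theta{\theta'}-\sqrt\lambda\,\ip d{\theta+\theta'}+\tfrac12\|d\|^2+C\tau^2 .
\]
\item[(b)] There is a nondecreasing function $\omega$, depending only on $K$, with $\omega(0+)=0$, such that for all sets $S$ and all $\kappa>0$,
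\[
\EE_0\Big[\frac{\ell_\theta\ell_{\theta'}}{\kappa+\ell_{\theta_S}}\Big]\le1+\frac{\omega(|r|)}\kappa,\qquad r=\sum_{j\notin S}\theta_j\theta_j' .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $h=h(y)$ and $\rho=\ip\theta{\theta'}$, and let $\varphi_\rho$ be the standard bivariate normal density with correlation $\rho$. Given $y$, let $U_1,U_2$ be independent draws from the law of $U$ given $Y=y$. Shifting $x$ by $-hd$ shows that the expectation equals $\EE e^Q$, where
\[
Q=\tfrac12h^2\|d\|^2+\log\frac{\varphi_\rho(U_1+h\ip d\theta,\ U_2+h\ip d{\theta'})}{\varphi(U_1)\varphi(U_2)} .
\]
Put $F=1+h^2+U_1^2+U_2^2$. The variables $U_1,U_2$ are standard normal and $\sqrt\lambda\,h=\EE[U_1\mid y]$, so $F$ has an exponential moment bounded in terms of $\lambda$. For small $\tau$ we have $|Q|\le C\tau F$, and
\[
Q=\tfrac12h^2\|d\|^2-hU_1\ip d\theta-hU_2\ip d{\theta'}+\rho U_1U_2+O(\tau^2F).
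\]
Now use $e^Q\le1+Q+Q^2e^{|Q|}$, together with $\EE h^2=1$, $\EE hU_1=\sqrt\lambda$ and $\EE U_1U_2=\lambda$.

(b) Under $\PP_0$, write $\ell_\theta\ell_{\theta'}$ as the average of $\ell(U,y)\ell(U',y)$ over independent noise variables $\nu,\nu'$. Given $(x_S,y)$, the indices $U,U'$ are Gaussian with variances $\sigma^2=1-\|\theta_S\|^2$ and $\sigma'^2=1-\|\theta_S'\|^2$, and covariance $r$. The conditional means of $\ell(U,y)$ and $\ell(U',y)$ are $\ell_{\theta_S}$ and $\ell_{\theta'_S}$. Their product contributes at most $\EE_0\ell_{\theta'_S}=1$ to the expectation.

By the Hermite expansion (Gebelein's inequality), the conditional correlation of $\ell(U,y)$ and $\ell(U',y)$ is at most $|r|/(\sigma\sigma')\le1$ in absolute value. If $\sigma\sigma'=0$, their conditional covariance is zero. By Cauchy--Schwarz, the conditional covariance contributes at most
\[
\frac1\kappa\,\frac{|r|}{\sigma\sigma'}\,\{K(1)-K(1-\sigma^2)\}^{1/2}\{K(1)-K(1-\sigma'^2)\}^{1/2}.
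\]
According to whether or not $\min(\sigma,\sigma')\ge|r|^{1/4}$, this is bounded by the first or the second term of $\omega(|r|)/\kappa$, where $\omega(z)=K(1)\sqrt z+[K(1)\{K(1)-K(1-\sqrt z)\}]^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Take $\eta$ from Lemma~\ref{lem:avg}. Let $\eta_1>0$ be small in terms of $\eta$ and $\lambda$, as required in Step 2. Put $\kappa=\delta\eta_1/48$, and choose $\eta_2\in(0,\eta_1/2]$ with $\omega(\eta_2/\lambda)\le\kappa^2$. Let $T=\{j:m_j>\sqrt b\}$. Then $A\subset T$, and $|T|\le\|\mu\|^2/b\le\min\{n/b,\sqrt p\}$.

\emph{Step 1: the events.} Let $\tilde Z=X^\top h/\sqrt n$. Define $E_\theta$ by the conditions
\[
\max_{j\in A}|\tilde Z_j|\le b,\qquad
\prod_i\{\kappa+\ell_{\theta_S}(x_i,y_i)\}\le e^{nI(\|\theta_S\|^2)+2\kappa n}\quad\text{for all }S\subset T,
\]
and define $E_{\theta'}$ by symmetry. The first condition holds with probability tending to one, by Lemma~\ref{lem:scores} and $\|h\|^2/n\to1$. Under $\PP_\theta$ the likelihood ratio of $(x_S,y)$ is $\ell_{\theta_S}$. So $\log(\kappa+\ell_{\theta_S})$ has mean at most $I(\|\theta_S\|^2)+\kappa$, and the exponential of its absolute value has mean at most $\kappa^{-1}+\kappa+K(1)$. By Bernstein's inequality, the second condition fails with probability at most $2^{n/b}e^{-c_2n}\to0$, where $c_2>0$ does not depend on $p$.

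By symmetry, $\EE_0\tilde L^2\le\EE\,\mathcal K(\theta')$, where $\mathcal K(\theta')=\EE_0[L_\theta L_{\theta'}1_{E_\theta}]$. We split the $\theta'$ into three classes.

\emph{Step 2: small overlap.} Suppose that $|\Gamma|\le\eta_1n$ and $b^2|H|\le\eta_1n$. Let $d_j=d(\mu_j,\mu_j')$ for $j\in H$, as in \eqref{eq:tilt}, and $d_j=0$ otherwise. Then $1_{E_\theta}\le\exp\{b\|d\|_1-\ip d{\tilde Z}\}$, and the right side factors over observations. Apply Lemma~\ref{lem:one}(a) to $d/\sqrt n$. Here $\tau\le(|\Gamma|+b^2|H|)/(n\lambda)$. If $\eta_1$ is small enough, then $\tau\le\tau_0$ and $Cn\tau^2\le\eta(|\Gamma|+b^2|H|)$. Therefore
\begin{align*}
\log\mathcal K(\theta')&\le\ip\mu{\mu'}-\ip d{\mu+\mu'}+\tfrac12\|d\|^2+b\|d\|_1+\eta(|\Gamma|+b^2|H|)\\
&\le\Gamma+\Psi+\eta|\Gamma|+\eta b^2|H|,
\end{align*}
by \eqref{eq:tilt}. By Lemma~\ref{lem:avg}, this class contributes at most $e^{v(\mu)+\epsilon}$.

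\emph{Step 3: large overlap through small coordinates.} Let $S=T\cap T'$ and $\Gamma_*=\sum_{j\notin S}\mu_j\mu_j'$, and consider the class $|\Gamma_*|>\eta_2n$. Each term of $\Gamma_*$ has size at most $\min\{m_jm_j',b^{3/2}\}$. Averaging over signs, and using \eqref{eq:na} and $\cosh u-1\le u^2e^u$, we get
\[
\log\EE\exp(b^{1/4}\Gamma_*)\le p^{-1}b^{1/2}e^{b^{7/4}}\|\mu\|^4=o(n),
\]
because $\|\mu\|^4\le Cn\sqrt p$. So the class has probability at most $2\exp\{-\eta_2b^{1/4}n+o(n)\}$. Since $\mathcal K\le K(1)^n$, its contribution tends to zero.

\emph{Step 4: large overlap through large coordinates.} For the remaining $\theta'$ we have $|\Gamma_*|\le\eta_2n$, and either $b^2|H|>\eta_1n$ or $|\Gamma|>\eta_1n$. Put $s=|S|$. Since $H\subset S$ and $|\Gamma|\le|\Gamma_*|+sb^2$, in both cases $sb^2\ge\eta_1n/2$. The second condition in $E_\theta$ and Lemma~\ref{lem:one}(b) give
\[
\mathcal K(\theta')\le e^{nI(\|\theta_S\|^2)+2\kappa n}\Big(\EE_0\frac{\ell_\theta\ell_{\theta'}}{\kappa+\ell_{\theta_S}}\Big)^n\le\exp\{(1-\delta)s\log(ep/s)+3\kappa n\},
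\]
where we used $cn\le\Ns$. On the other hand, $|T|/s\le2b/\eta_1$, so
\[
\PP(|S|=s)\le\binom{|T|}s\Big(\frac{|T|}p\Big)^s\le\Big(\frac{4eb^2}{\eta_1^2}\Big)^s\Big(\frac sp\Big)^s .
\]
We have $\log(p/s)\ge b^2/4$ and $3\kappa n\le\delta sb^2/8$. The contribution of this class is thus at most $\sum_{s\ge1}\exp\{-s(\delta b^2/8-C\log b)\}$, which tends to zero.
\end{proof}

\subsection{Proof of Proposition \ref{prop:power}}

\begin{proof}[Proof of part (c)]
Pass to a subsequence along which $a_r(\mu)\to\bar a_r$ for every $r$. By Lemma~\ref{lem:scale} and dominated convergence, $\sum_r\bar a_r^2=v_\infty$. Fix $r_0$, put $\sigma^2=\sum_{r\le r_0}\bar a_r^2$, and let
\[
V=\sum_{r\le r_0}\frac{\bar a_r}{\sqrt{p\,(2r)!}}\sum_j\mathrm{He}_{2r}(Z_j),
\]
where $\mathrm{He}_l$ is the monic Hermite polynomial. This statistic is invariant under signed permutations. Under the null it converges in law to $N(0,\sigma^2)$. Under $\PP_\theta$, Lemma~\ref{lem:scores} gives
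\[
\sum_j\mathrm{He}_{2r}(Z_j)=\sum_{l=0}^{2r}\binom{2r}lc_n^l\sum_j\mu_j^l\,\mathrm{He}_{2r-l}(g_j).
\]
For $0<l<2r$, the inner sum is centered with variance $O(\sum_j\mu_j^{2l})=O(\sqrt p)$, so it is negligible. At most $C\sqrt p\,e^{-b^2/8}$ of the $m_j$ exceed $b/2$, so $\sum_j\mu_j^{2r}=\sum_j\psi(m_j)^r+o(\sqrt p)$. Hence $V$ converges in law to $N(\sigma^2,\sigma^2)$. Rejecting for large $V$, and then letting $r_0\to\infty$, proves the first assertion.

For the second, take $\tilde L$ from Lemma~\ref{lem:key} and put $f=\min\{e^{V-\sigma^2/2},B\}$ for a constant $B$. By invariance, $\EE_0[\tilde Lf]=\EE_\theta f+o(1)$. Let $p\to\infty$ and then $B\to\infty$. Both $\EE_\theta f$ and $\EE_0f^2$ tend to $e^{\sigma^2}$, so in this limit $\EE_0(\tilde L-f)^2$ is at most $e^{v_\infty+\epsilon}-e^{\sigma^2}$. For any level-$\alpha$ test $\phi$ and any $u>0$, the power averaged over signed permutations is at most
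\[
\EE_0[\tilde L\phi]+o(1)\le u\alpha+\EE_0(f-u)_++\{\EE_0(\tilde L-f)^2\}^{1/2}+o(1).
\]
With $u=\exp(\sigma z_\alpha-\sigma^2/2)$, the sum of the first two terms has limit at most $\Phi(\sigma-z_\alpha)$. Now let $\epsilon\to0$ and $r_0\to\infty$.
\end{proof}

\begin{proof}[Proof of part (a)]
By Lemma~\ref{lem:scale}, $\Lambda(\mu/c)\to\infty$. Suppose first that $\max_jm_j\ge\sqrt c\,b$, and take $u=\lceil c^{1/4}b\rceil$. By Lemma~\ref{lem:scores}, $M(u)\ge1$ with probability tending to one, while the critical value for $M(u)$ tends to zero. We may therefore assume that $m_j/c\le(1-\delta)b$ for all $j$, where in this proof $\delta=1-c^{-1/2}$.

Fix $B$. On the event $|\zeta|\le B$,
\[
M(u)\ge\sum_j1\{|\mu_j+g_j|>u+B|\theta_j|\}.
\]
The right side is a sum of independent indicators; write its mean as $p\pi_u+D(u)$. Its variance is at most its mean. By Chebyshev's inequality and the tightness of $\zeta$, it suffices to find integers $u=u_p\ge1$ such that
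\begin{equation}\label{eq:goal}
D(u)\big/\big(1+u\sqrt{p\pi_u}\big)\to\infty .
\end{equation}

Suppose that $p^{-1/2}\sum_j\min(m_j^2,1)\to\infty$, and take $u=1$. The $j$th indicator has mean at least $\pi_1+c_3\min(m_j^2,1)-B|\theta_j|$, for an absolute constant $c_3>0$. Since $\sum_j|\theta_j|\le\sqrt p$, \eqref{eq:goal} holds.

Otherwise we may assume that $\sum_j\min(m_j^2,1)=O(\sqrt p)$. Then, for each fixed $a_0$, the coordinates with $m_j\le a_0$ contribute $O(1)$ to $\Lambda(\mu/c)$. Let $J(a)=\#\{j:m_j\ge ca\}$. Group the $m_j/c$ by integer part and use $\sum a^{-2}<\infty$. This yields integers $a=a_p\to\infty$ with $a\le(1-\delta)b$ and
\[
J(a)\,e^{\psi(a+1)/2}\ge\sqrt p/a^2 .
\]
Put $u_0=\min(2a,b)$, $u=\lceil u_0\rceil$ and $c'=1+\delta$, noting that $c'<c$. Then $u_0\ge c'a$ and $\psi(a)/2=u_0^2/4-(u_0-a)^2/2$.

Each of the $J(a)$ indicators with $m_j\ge ca$ has mean at least $\bar\Phi(u-c'a)$, and this exceeds $2\pi_u$ because $a\to\infty$. Every other indicator has mean at least $\pi_u-2B\varphi(u)|\theta_j|$, and $\varphi(u)\le C\sqrt{\pi_u}$. Thus
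\[
D(u)\ge\tfrac12J(a)\bar\Phi(u-c'a)-CB\sqrt{p\pi_u}.
\]
Using $\psi(a+1)\le\psi(a)+2a+1$ and $(u_0-a)^2-(u_0-c'a)^2\ge\delta^2a^2$, we find
\[
J(a)\bar\Phi(u-c'a)\ge\sqrt p\,e^{-u_0^2/4}\exp\{\delta^2a^2/2-Ca\}.
\]
Since $1+u\sqrt{p\pi_u}\le Ca\sqrt p\,e^{-u_0^2/4}$, \eqref{eq:goal} follows.
\end{proof}

For part (b), we first show that a subset search gains nothing from sets that are large or explain little.

\begin{lemma}\label{lem:small}
Suppose that $nI(\|\theta_S\|^2)\ge c\,s\log(ep/s)$, where $s=|S|\ge1$ and $c>1$. If $s/\sqrt p\to\infty$ or $\|\theta_S\|\to0$, then $\Lambda(\mu/c^{1/4})\to\infty$.
\end{lemma}

\begin{proof}
Write $c'=c^{1/4}$. By \eqref{eq:psi} and \eqref{eq:info}, $\Lambda(\mu/c')\ge\|\mu\|^2/(4c'^2\sqrt p)\ge s/(C\sqrt p)$. We may therefore assume that $s=O(\sqrt p)$ and $\|\theta_S\|\to0$. By \eqref{eq:info}, the average of $(m_j/c')^2$ over $S$ is then at least $2c'\log(p/s)$. The bound $\psi(m)\ge m^2-b^2/2$ and Jensen's inequality give $\Lambda(\mu/c')\ge(p/s)^{c'-1}-s/\sqrt p\to\infty$.
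\end{proof}

\begin{proof}[Proof of part (b)]
Let $S$ be a set of $s$ largest coordinates attaining the minimum in $\Ns$, and write $I=I(\|\theta_S\|^2)$. If Lemma~\ref{lem:small} applies, then $v(\mu/c^{1/8})\to\infty$ by Lemma~\ref{lem:scale}, and part (a) finishes the proof. So assume that $s=O(\sqrt p)$ and that $\|\theta_S\|$ is bounded away from zero. Then $I$ is bounded away from zero, $s=o(n)$, and $\log\binom ps\le nI/c$.

Fix small $\kappa_0,\tau>0$. In $\mathcal B$, keep only $\kappa\in[\kappa_0,2\kappa_0]$ and those $\theta^\circ$ supported on $S$ within distance $\tau$ of $(1-\tau)\theta_S$. This set has weight $\kappa_0(\tau/2)^s/\binom ps$. By Jensen's inequality,
\[
\log\mathcal B\ge-nI/c-o(n)+\sum_iB_i,
\]
where $B_i$ is the average of $\log\{\kappa+(1-\kappa)\ell_{\theta^\circ}(x_i,y_i)\}$ over the set. The $B_i$ are i.i.d. They have bounded variance, since they are at least $\log\kappa_0$ and $\EE_\theta\ell_{\theta^\circ}\le K(1)$. Also
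\[
\EE_\theta B_1\ge I+\log(1-2\kappa_0)-\kappa_0^{-1}\sqrt{K(1)}\sup_{\|\theta^\circ-\theta_S\|\le2\tau}\|\ell_{\theta^\circ}-\ell_{\theta_S}\|_{L^2(\PP_0)} .
\]
Choosing first $\kappa_0$ and then $\tau$ small makes this at least $I/\sqrt c$. Hence $\mathcal B\to\infty$ in probability.

It remains to treat the best subset test in the linear model. It has level $\alpha/2$ by the union bound. Let $R_S^2$ be the sample coefficient of determination of $y$ on the predictors in $S$, without intercept. Under the null it is $\mathrm{Beta}(s/2,(n-s)/2)$. By Lemma 2.2 of \citet{dg}, its upper tail at $z>s/n$ is at most $(nz/s)^{s/2}\{n(1-z)/(n-s)\}^{(n-s)/2}$. Under $\PP_\theta$, $R_S^2$ is at least the squared cosine between $y$ and $X\theta_S$, which is $\lambda\|\theta_S\|^2+o_P(1)$. Since $s=o(n)$, the $p$-value of $S$ is at most $e^{-nI+o_P(n)}$, and the test rejects with probability tending to one.
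\end{proof}

\subsection{Proof of Corollary \ref{cor:equal}}

Here $v(\mu)=k^2\{\cosh\psi(m)-1\}/p$, with $m^2=n\lambda\|\theta\|^2/k$. For $\beta<1/2$, the equation $v=\Delta^2$ gives $km^2\sim\Delta\sqrt{2p}$. For $\beta>1/2$ it gives $\psi(m)=(\beta-1/2)b^2+O(1)$, that is, $m^2\sim\rho^*(\beta)b^2$. This determines $\Nm$.

Take the first $k$ coefficients equal and positive. For $s\le k$, the increment $I(\|\theta\|_{(s)}^2)-I(\|\theta\|_{(s-1)}^2)$ is the mutual information between the $s$th predictor and the pair formed by the response and the first $s-1$ predictors. By exchangeability it is nondecreasing in $s$, and hence so is $I(\|\theta\|_{(s)}^2)/s$. The minimum in $\Ns$ is therefore attained at $s=k$, and $\Ns\sim\beta k\log p/I(\|\theta\|^2)$. For $\beta<1/2$ this is much larger than $\Nm$, by \eqref{eq:info}. Apply Theorem~\ref{thm:main}.\qed

\subsection{Proof of Theorem \ref{thm:max}}

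For $z\in(0,1]$ let $J(z)=\#\{j:|\theta_j|\ge z\|\theta\|_\infty\}$. We claim that, in probability,
\begin{equation}\label{eq:count}
\frac{\log J(z)}{\log k}\to1-z^\gamma,\qquad J(z)\|\theta\|_\infty^2\to0 .
\end{equation}
Let $u_k$ be the $1-1/k$ quantile of $|\xi_1|$. In case (i), the number of $|\xi_j|$ above $zu_k$ is binomial with mean $k^{1-z^\gamma+o(1)}$, for each $z>0$. So $\max_j|\xi_j|/u_k\to1$, and the first limit follows. The second follows from the first, because $(z/2)^2J(z/2)\|\theta\|_\infty^2\le1$ and $J(z)/J(z/2)\to0$. In case (ii), $u_k/\max_j|\xi_j|=O_P(1)$, and the number of $|\xi_j|$ above $zu_k$ has bounded mean. So $J(z)=O_P(1)$, and both limits hold. Passing to an almost surely convergent subsequence, we may treat $\theta$ as deterministic, with \eqref{eq:count} holding for all rational $z$.

Take $n=\lfloor c^2b^2/(\lambda\|\theta\|_\infty^2)\rfloor$, so that $m_j\sim cb\,|\theta_j|/\|\theta\|_\infty$. We show that the max test is consistent if $c>c_*$, and that $\min\{\Nm,\Ns\}\ge(1-o(1))n$ if $c<c_*$. With Theorem~\ref{thm:main}, this proves both assertions.

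Let $c>c_*$. The critical value of the max test is $(1+o(1))b$, and $Z=c_n\mu+g$ by Lemma~\ref{lem:scores}. If $c>1$, the largest coordinate causes rejection. Otherwise there is a rational $z$ with $(1-cz)^2<(1-\beta)(1-z^\gamma)$. For small fixed $\epsilon>0$, the independent events $\{\operatorname{sign}(\mu_j)g_j>(1-cz+\epsilon)b\}$, over the coordinates counted by $J(z)$, have total probability tending to infinity. With probability tending to one, at least one of them occurs and the test rejects.

Now let $c<c_*$, so that $c<1$. Put
\[
f(z)=(1-\beta)(1-z^\gamma)+\psi(czb)/b^2-1/2,\qquad0<z\le1 .
\]
We show that $\sup f<0$; this step corresponds to Lemma 1(b) of \citet{lf}. Where $cz\ge1/2$, we have $f(z)=(1-\beta)(1-z^\gamma)-(1-cz)^2<0$ by the definition of $c_*$. Where $cz\le1/2$, the function $f$ is convex in $z^2$, because $\gamma\le2$. Its limit at zero is at most $1/2-\beta<0$. At the right endpoint, either $cz=1/2$, which was just treated, or $z=1$ and $f=c^2-1/2<0$. So $\sup f<0$.

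Divide $[0,1]$ into finitely many short intervals with rational endpoints. By \eqref{eq:count}, the coordinates with $|\theta_j|/\|\theta\|_\infty\in[z,z']$, where $z>0$, contribute at most $p^{f(z)+2(z'-z)+o(1)}$ to $\Lambda(\mu)$. Those in the first interval $[0,z']$ contribute at most $p^{1/2-\beta+z'^2}$. Hence $\Lambda(\mu)\to0$, so $v(\mu)\to0$ and $\Nm\ge n$.

Finally, suppose that $n\ge c'\Ns$ along a subsequence, for some $c'>1$. Let $S$, of size $s$, attain the minimum in $\Ns$. Since $\Lambda(\mu)\to0$, Lemma~\ref{lem:small} shows that $s=O(\sqrt p)$ and that $\|\theta_S\|$ is bounded away from zero. For any rational $z>0$, \eqref{eq:count} gives $\|\theta_S\|^2\le o(1)+sz^2\|\theta\|_\infty^2$, and so $\|\theta_S\|^2\le2sz^2\|\theta\|_\infty^2$. By \eqref{eq:info},
\[
nI(\|\theta_S\|^2)\le2K(1)z^2sb^2/\lambda .
\]
For small $z$ this is less than $sb^2/5\le s\log(ep/s)$, a contradiction.\qed

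\subsection{Proof of Theorem \ref{thm:ld}}

Put $\vartheta=\sqrt\lambda\,\theta$, so that $\mu=\sqrt n\,\vartheta$. Given $y$, the vector $Z$ is $N(\|y\|\vartheta,I-\vartheta\vartheta^\top)$, and independently the rows of $W$ are i.i.d.\ $N(0,I-\vartheta\vartheta^\top)$. The likelihood ratio accordingly factors as $L^Z_\theta L^W_\theta$. Take $\eta$ from Lemma~\ref{lem:avg} with $\epsilon=1$, and put $\eta'=\min\{\eta/2,\delta\}$ and $\kappa=\eta'^2$. Let
\[
E_\theta=\Big\{\big|\|y\|^2/n-1\big|\le\eta',\ \max_{j\in A}|Z_j|\le b\Big\}.
\]
By Lemma~\ref{lem:scores}, $\PP_\theta(E_\theta)\to1$.

Write $\hat\mu=\|y\|\vartheta$. On $E_\theta$ its entries have size at most $b$. Comparing Gaussian densities gives $L^Z_\theta\le(1-\lambda)^{-1/2}\exp(\ip{\hat\mu}Z-\|\hat\mu\|^2/2)$. For $j\in H$, bound $1\{|Z_j|\le b\}$ by $e^{b|d_j|-d_jZ_j}$ with $d_j=d(\hat\mu_j,\hat\mu_j')$, and integrate over $Z$. By \eqref{eq:tilt} and $\psi(|\hat\mu_j|)\le\psi(m_j)+\eta'b^2$,
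\begin{equation}\label{eq:Zker}
\EE_0\big[L^Z_\theta1_{E_\theta}L^Z_{\theta'}1_{E_{\theta'}}\big]\le(1-\lambda)^{-1}\exp\{\Gamma+\Psi+\eta'|\Gamma|+\eta'b^2|H|\}.
\end{equation}

Let $P_\theta$ be the projection of $L^W_\theta$ in $L^2(\PP_0)$ onto polynomials in $W$ of degree at most $\kappa n$. With $\rho=\ip\vartheta{\vartheta'}$, a Gaussian integral gives $\EE_0[L^W_\theta L^W_{\theta'}]=(1-\rho^2)^{-(n-1)/2}$. The Hermite coefficients of $L_\theta^W$ of a given degree are homogeneous of that degree in $\vartheta$. So $\EE_0[P_\theta P_{\theta'}]$ is the power series of this function truncated at degree $\kappa n$, as in \citet{bkw}. For $2r\le\kappa n$, the coefficient of $\rho^{2r}$ is nonnegative and at most $n^r/r!\le(\eta'n)^{2r}/(2r)!$. Therefore
\begin{equation}\label{eq:Wker}
0\le\EE_0[P_\theta P_{\theta'}]\le\cosh(\eta'n\rho)\le\exp\{\eta'|\Gamma|+\eta'b^2|H|\}.
\end{equation}

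Let $\tilde P$ be the average of $L^Z_{\theta'}1_{E_{\theta'}}P_{\theta'}$ over signed permutations. Under the null, $W$ is independent of $(y,Z)$. So \eqref{eq:Zker}, \eqref{eq:Wker} and Lemma~\ref{lem:avg} give $\EE_0\tilde P^2=O(1)$.

Suppose that $f\in\mathcal F_{\kappa n}$ strongly separates the two laws. Normalize it so that $\EE_0f=0$ and $\bar\EE f=1$, with both variances tending to zero. By Cauchy--Schwarz, the average of $\EE_{\theta'}[f1_{E_{\theta'}}]$ over $\theta'$ tends to one. But this average equals $\EE_0[f\tilde P]$, which is at most $(\EE_0f^2)^{1/2}(\EE_0\tilde P^2)^{1/2}\to0$. This is a contradiction.\qed

\end{document}
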